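\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Tree Modules and Reflection Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the question whether the reflection functors of Bernstein, Gelfand and Ponomarev send indecomposable tree modules to tree modules. The answer is negative over every field. Among the connected acyclic quivers whose underlying graph contains a cycle, it is positive exactly in type $\widetilde A$. It is negative for every tree with at least six leaves. By covering techniques, we show that the Auslander--Reiten translation of a wild Kronecker quiver does not preserve tree modules either. These results are applied to the number of tree modules of a given dimension vector.
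\end{abstract}

\tableofcontents

\section{Introduction}

A basic way of simplifying a representation of a quiver is to choose bases in which its matrices have few non-zero entries. An indecomposable representation of total dimension $n$ needs at least $n-1$ such entries, and it is called a \emph{tree module} if this number suffices. C.~M.~Ringel proved that exceptional representations are tree modules \cite{Ri1}, and asked whether every positive root is the dimension vector of an indecomposable tree module \cite[Problem 9]{Ri2}.

T.~Weist constructed such modules for all roots of the generalized Kronecker quivers \cite{We1}, and another construction is given in \cite{Ri3}. Imaginary Schur roots and isotropic roots are treated in \cite{We2}, and the reduction to quivers which are trees is discussed in \cite{We3}. R.~Kinser compared the number of tree modules with the value at $1$ of the Kac polynomial \cite{Ki}.

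Since the set of roots is stable under the Weyl group, one would like to move tree modules from one root to another by reflection functors. This works for exceptional representations, and for push-downs of exceptional representations of the universal covering, as used in \cite{Ri3}. We address the general question, for which we know of no answer in the literature:
\begin{center}
``Is the reflection of an indecomposable tree module a tree module?''
\end{center}

Let $K$ be a field and let $\Q$ be a finite connected quiver without oriented cycles. We say that \emph{reflections preserve tree modules for $\Q$} if the following holds. Whenever $\Q'$ arises from $\Q$ by successive reflections at sinks, $v$ is a sink of $\Q'$ and $X$ is a non-simple indecomposable tree module of $\Q'$, the reflection $\sigma_vX$ is a tree module.

\begin{Mtheorem}
\begin{enumerate}
\item If the underlying graph of $\Q$ is not a tree, then reflections preserve tree modules for $\Q$ if and only if $\Q$ is of type $\widetilde A$.
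\item If the underlying graph of $\Q$ is a tree with at least six leaves, then reflections do not preserve tree modules for $\Q$.
\item Every Kronecker quiver with at least three arrows has an indecomposable tree module whose Auslander--Reiten translate is indecomposable and is not a tree module.
\end{enumerate}
\end{Mtheorem}

The failure can be large. Over one fixed quiver, the number of additional entries required after a single reflection is unbounded (Proposition \ref{prop:unbounded}). The numbers of tree modules of two roots which differ by the Coxeter transformation can differ by an exponential factor (Theorem \ref{thm:count}).

We do not settle Ringel's existence problem. Our results show that arbitrary tree modules cannot be transported along Weyl group orbits in order to solve it. The question above also remains open for the non-Dynkin trees with at most five leaves. For Dynkin quivers, the answer is positive by \cite{Ri1}.

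In Section \ref{sect:one}, we prove two lower bounds for the number of non-zero entries and construct the basic examples. The vector configuration which we use is familiar from matroid theory. Its smallest instance is the standard example of a transversal matroid whose dual, the triangle with doubled edges, is not transversal; see \cite{Ox}. In Section \ref{sect:cover}, we place the examples on the universal covering of $\Q$ and push them down by the results of P.~Gabriel \cite{Ga2}. Section \ref{sect:appl} contains the quantitative statements.

Unless otherwise specified, $K$ is algebraically closed. This assumption is removed in Section \ref{sect:field}.

\section{Theoretical background}

All representations are finite-dimensional. Let $X$ be a representation of a quiver, and choose a basis of each space $X_u$. The \emph{coefficient quiver} $\Gamma$ has the basis vectors as its vertices and one arrow for each non-zero entry of each matrix $X_a$ \cite{Ri1}. The \emph{cycle rank} of $\Gamma$ is
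\[
\#\{\text{arrows}\}-\#\{\text{vertices}\}+\#\{\text{connected components}\}.
\]
We denote by $c(X)$ its minimum over all choices of bases. We will use two immediate facts.
\begin{itemize}
\item If $X$ is indecomposable, then $\Gamma$ is connected for every choice of bases. Thus, the least number of non-zero entries is $\dim X-1+c(X)$, and $X$ is a tree module if and only if $c(X)=0$.
\item Restricting $X$ to a subquiver replaces $\Gamma$ by a subquiver. Hence it does not increase $c(X)$.
\end{itemize}
A \emph{brick} is a representation with endomorphism ring $K$. Two representations are \emph{orthogonal} if there are no non-zero homomorphisms between them in either direction.

Let $v$ be a sink. The \emph{reflection} $\sigma_vX$ is a representation of the quiver in which the arrows at $v$ are reversed. It agrees with $X$ away from $v$, and
\[
(\sigma_vX)_v=\ker\Big(\bigoplus_{a\colon u\to v}X_u\longrightarrow X_v\Big),
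\]
the reversed arrows acting by the projections. We need the following results.

\begin{theorem}[\cite{BGP}, \cite{Ga1}]\label{thm:BGP}
\begin{enumerate}
\item If $X$ is indecomposable and is not the simple representation at $v$, then $\sigma_vX$ is indecomposable.
\item Any two orientations of a finite tree are connected by successive reflections at sinks.
\item For a finite quiver without oriented cycles, let $\Phi$ be the Coxeter functor, which reflects once at each vertex, sinks first. Then the Auslander--Reiten translate $\tau X$ is obtained from $\Phi X$ by multiplying all matrices by $-1$.
\end{enumerate}
\end{theorem}

In particular, $c(\tau X)=c(\Phi X)$. Note also that any vertex $v$ of a finite quiver without oriented cycles can be turned into a sink. It suffices to reflect, sinks first, at the endpoints of all paths of positive length which start in $v$.

\section{Reflections at one vertex}\label{sect:one}

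\subsection{Lower bounds}

\begin{lemma}\label{lem:separation}
Let $\Delta$ be the union of subquivers $\Delta_1,\dots,\Delta_d$, any two of which have only the vertex $v$ and no arrow in common. Let $Y$ be a representation of $\Delta$ with $\dim Y_v=s\geq1$. If each restriction $Y|_{\Delta_k}$ is indecomposable, then
\[
c(Y)\geq(d-1)(s-1).
\]
\end{lemma}

\begin{proof}
Choose arbitrary bases and set $n_k=\dim Y|_{\Delta_k}$. The coefficient quiver of $Y|_{\Delta_k}$ is connected, so it has at least $n_k-1$ arrows. The coefficient quiver of $Y$ is the union of these. It is connected, has $\sum_kn_k-(d-1)s$ vertices and has at least $\sum_kn_k-d$ arrows. Its cycle rank is therefore at least $(d-1)s-d+1$.
\end{proof}

For the second bound, let $\Delta$ be a tree with three branches at a vertex $v$. Assume that each branch consists of a path starting at $v$, at the far end of which two further paths are attached. All of these paths have positive length. We consider representations $Y$ such that
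\begin{itemize}
\item on the three inner paths, including $v$, all spaces have dimension $2$ and all maps are invertible;
\item at the other vertices the spaces have dimension $1$, and the remaining arrows point towards $v$ and act by non-zero maps.
\end{itemize}
By transport along the invertible maps, each branch defines an unordered pair of lines in $Y_v$.

\begin{lemma}\label{lem:three}
Assume that each of the three pairs consists of two distinct lines, and that no two pairs are equal. Then $c(Y)\geq1$.
\end{lemma}

\begin{proof}
The rank of each map is the dimension at the endpoint of the arrow which is farther from $v$. Hence the ranks add up to $\dim Y-2$.

Suppose that some coefficient quiver of $Y$ is a forest. It has at most $\dim Y-1$ arrows, so at most one matrix has more non-zero entries than its rank. Every other matrix has at most one non-zero entry in each row and in each column. Two of the three branches only involve such matrices. Both of them define the pair of coordinate lines of $Y_v$, a contradiction.
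\end{proof}

\subsection{A configuration of vectors}\label{ssect:config}

Let $s\geq2$ and let $J=J_0\sqcup\dots\sqcup J_s$ be a partition of a finite set into non-empty classes. We write $i(j)=i$ for $j\in J_i$. Define
\[
L=\{\lambda\in K^{s+1}\mid \lambda_0+\dots+\lambda_s=0\},
\]
and embed $L$ into $K^J$ by $\lambda\mapsto(\lambda_{i(j)})_{j\in J}$. Set $W=K^J/L$ and let $x_j\in W$ be the image of the standard basis vector $e_j$. A non-zero element of $L$ has at least two non-zero coordinates, so $x_j\neq0$.

\begin{lemma}\label{lem:config}
\begin{enumerate}
\item A diagonal endomorphism of $K^J$ which preserves $L$ is a scalar.
\item There is a basis of $W$ for which the coefficient quiver of the projection $K^J\to W$, with the standard basis of $K^J$, is a tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(t_j)_{j\in J}$ be the diagonal entries and let $f$ be the induced endomorphism of $L$. We regard the $\lambda_i$ as linear forms on $L$. Then $\lambda_{i(j)}\circ f=t_j\lambda_{i(j)}$, so $t_j$ depends only on $i(j)$. Up to scalars, $\sum_i\lambda_i=0$ is the only linear relation between these forms. Composing it with $f$ shows that all $t_j$ are equal.

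For the second statement, note that
\[
b:=\sum_{j\in J_i}x_j
\]
does not depend on $i$. Choose an element $j_i$ of each class $J_i$. The vector $b$ and the vectors $x_j$ with $j\notin\{j_0,\dots,j_s\}$ span $W$, since
\[
x_{j_i}=b-\sum_{j\in J_i\setminus\{j_i\}}x_j .
\]
Their number is $|J|-s=\dim W$, so they form a basis. In the coefficient quiver, $b$ is joined to each $e_{j_i}$. For $j\in J_i\setminus\{j_i\}$, the vertex $x_j$ is joined to $e_{j_i}$ and to $e_j$. There are no other arrows, and we obtain a tree.
\end{proof}

\subsection{Gluing}\label{ssect:gluing}

Let $v$ be a sink of a quiver $\Delta$. We call a family $(N_j)_{j\in J}$ of representations of $\Delta\setminus\{v\}$ \emph{admissible} if the $N_j$ are pairwise orthogonal bricks and tree modules, and each space $\bigoplus_{a\colon u\to v}(N_j)_u$ has dimension $1$.

Fix a tree basis of each $N_j$ and set $N=\bigoplus_jN_j$. The bases identify $\bigoplus_{a\colon u\to v}N_u$ with $K^J$. Given a partition of $J$ as in \ref{ssect:config}, we extend $N$ to a representation $X$ of $\Delta$ by setting $X_v=W$. The arrows ending in $v$ are given by the projection $K^J\to W$. By construction, $(\sigma_vX)_v=L$.

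\begin{proposition}\label{prop:gluing}
\begin{enumerate}
\item The representation $X$ is a brick and a tree module.
\item Assume that $\Delta$ is the union of subquivers $\Delta_1,\dots,\Delta_d$ which pairwise meet only in $v$. Assume further that for all $k$ and $i$ there is an index $j\in J_i$ such that $N_j$ is supported in $\Delta_k$. Then
\[
c(\sigma_vX)\geq(d-1)(s-1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
An endomorphism of $X$ acts on each $N_j$ by a scalar. These scalars form a diagonal endomorphism of $K^J$ which preserves $L$, so they are equal by Lemma \ref{lem:config}. Since $K^J\to W$ is surjective, $X$ is a brick. Its coefficient quiver arises from the tree of Lemma \ref{lem:config} by attaching the tree of $N_j$ at the single vertex $e_j$, for each $j$. It is again a tree.

Let $J^k$ be the set of indices $j$ with $N_j$ supported in $\Delta_k$. By assumption, it inherits a partition into $s+1$ non-empty classes. The restriction of $\sigma_vX$ to $\Delta_k$ is given by $\bigoplus_{j\in J^k}N_j$ and the embedding $L\subset K^{J^k}$. By Lemma \ref{lem:config} applied to $J^k$, this restriction is a brick. The second statement follows from Lemma \ref{lem:separation}.
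\end{proof}

\subsection{Results for trees}

\begin{theorem}\label{thm:trees}
If the underlying graph of $\Q$ is a tree with at least six leaves, then reflections do not preserve tree modules for $\Q$.
\end{theorem}

\begin{proof}
Let $J$ be a set of six leaves. Choose a vertex $v$ for which the sum of the distances to the elements of $J$ is minimal. No component of $\Q\setminus\{v\}$ contains more than three elements of $J$, since otherwise a step into this component would decrease the sum. In particular, $v\notin J$.

By Theorem \ref{thm:BGP}, we may assume that all arrows point towards $v$. For $j\in J$, let $N_j$ have the space $K$ at each vertex of the path from $j$ to $v$, except for $v$ itself, with identity maps. It is generated at the vertex $j$, where all the other $N_{j'}$ vanish. Thus, the family $(N_j)$ is admissible. We partition $J$ into three classes of size $2$ as follows, and let $X$ be the tree module of \ref{ssect:gluing}.

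The components of $\Q\setminus\{v\}$ define a partition of the number $6$ into parts of size at most $3$. Unless this partition is $(2,2,2)$, the components can be arranged in two groups, each of which contains three elements of $J$. In this case, we put one leaf of each group into each class. Proposition \ref{prop:gluing} with $d=s=2$ gives $c(\sigma_vX)\geq1$.

In the case $(2,2,2)$, number the three components which meet $J$ by $0,1,2$. Put the two leaves of the component $k$ into the classes $J_i$ and $J_{i'}$, where $\{i,i',k\}=\{0,1,2\}$. In $\sigma_vX$, the arrow from $v$ into this component acts by the invertible map
\[
(\lambda_i,\lambda_{i'})\colon L\to K^2 .
\]
The restriction of $\sigma_vX$ to the subtree spanned by $J$ is of the form considered in Lemma \ref{lem:three}, and its $k$-th pair of lines is $\{\ker\lambda_i,\ker\lambda_{i'}\}$. Hence $c(\sigma_vX)\geq1$ in this case, too.
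\end{proof}

\section{Covering techniques}\label{sect:cover}

\subsection{The covering}

Let $\pi\colon\hQ\to\Q$ be the universal covering. The underlying graph of $\hQ$ is a tree, and the covering group is free. The \emph{push-down} of a representation $X$ of $\hQ$ is given by
\[
(FX)_u=\bigoplus_{\pi(\hat u)=u}X_{\hat u}.
\]

\begin{proposition}[{\cite[Lemma 3.5]{Ga2}}]\label{prop:gabriel}
If $X$ is indecomposable, then so is $FX$. Two indecomposable representations have isomorphic push-downs if and only if, up to isomorphism, they differ by a covering transformation.
\end{proposition}

\begin{lemma}\label{lem:lift}
Every indecomposable tree module of $\Q$ is the push-down of an indecomposable tree module of $\hQ$. An indecomposable representation $X$ of $\hQ$ is a tree module if and only if $FX$ is one.
\end{lemma}

\begin{proof}
A coefficient quiver $\Gamma$ comes with a morphism of quivers to $\Q$. If $\Gamma$ is a tree, this morphism lifts to $\hQ$. The lift defines a representation of $\hQ$ with coefficient quiver $\Gamma$ and with the given push-down. It is indecomposable if its push-down is. This proves the first statement.

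Push-down does not change coefficient quivers, so it preserves tree modules. Conversely, if $FX$ is a tree module, then $FX\cong FX'$ for an indecomposable tree module $X'$. By Proposition \ref{prop:gabriel}, $X$ is isomorphic to a translate of $X'$.
\end{proof}

If $v$ is a sink of $\Q$, then all its preimages are sinks, and no two of them are adjacent. Let $\widehat\sigma_v$ be the simultaneous reflection at these vertices. Since kernels commute with direct sums, we have
\begin{equation}\label{eq:commute}
\sigma_vF\cong F\widehat\sigma_v .
\end{equation}

\subsection{Quivers whose underlying graph contains a cycle}

\begin{theorem}\label{thm:cycles}
Assume that the underlying graph of $\Q$ is not a tree. Then reflections preserve tree modules for $\Q$ if and only if $\Q$ is of type $\widetilde A$.
\end{theorem}

\begin{proof}
Let $\Q$ be of type $\widetilde A$. Then $\hQ$ is a line, so its indecomposable representations are interval modules, which are tree modules. By Lemma \ref{lem:lift} and \eqref{eq:commute}, the reflection of a non-simple indecomposable tree module is a push-down. Being indecomposable, it is the push-down of an interval module. Hence it is a tree module.

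Now assume that $\Q$ is not of type $\widetilde A$. Fix a cycle in the underlying graph, possibly of length $2$. Since $\Q$ is connected, some vertex $w$ of the cycle is incident with an arrow $a$ which does not belong to the cycle. Let $v\neq w$ be another vertex of the cycle. We may assume that $v$ is a sink.

The cycle lifts to an infinite line in $\hQ$. Fix a preimage $\hat v$ of $v$ on this line. On each side of $\hat v$, follow the line up to the third preimage of $w$, and add the preimages of $a$ at these three preimages of $w$. This defines two finite subtrees $\Delta_1$ and $\Delta_2$ which meet only in $\hat v$. Each of them consists of a segment of the line and three pendant vertices, numbered $0,1,2$. The pendant arrows all point towards the line or all point away from it. Set $\Delta=\Delta_1\cup\Delta_2$.

Let $J=\{1,2\}\times\{0,1,2\}$ and $J_i=\{(1,i),(2,i)\}$. Let $N_{(k,i)}$ have the space $K$ at all vertices of the segment of $\Delta_k$ other than $\hat v$ and at the $i$-th pendant vertex of $\Delta_k$, with identity maps. For $i\neq i'$, a homomorphism $N_{(k,i)}\to N_{(k,i')}$ is a scalar on the segment and zero elsewhere. This scalar vanishes, by the commutativity condition at the $i$-th pendant arrow if the pendant arrows point towards the line, and at the $i'$-th one otherwise. So the family is admissible. Let $X$ be the representation of \ref{ssect:gluing}, extended by zero to $\hQ$. By Propositions \ref{prop:gluing} and \ref{prop:gabriel}, $FX$ is an indecomposable tree module.

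We describe the restriction of $Y=\widehat\sigma_vX$ to $\Delta_k$.
\begin{itemize}
\item At $\hat v$ we have the space $L$, embedded into the neighbouring space $K^3$ as the plane $\lambda_0+\lambda_1+\lambda_2=0$.
\item Every other preimage of $v$ on the segment has exactly two neighbours in the support of $X$, and both arrows act by the identity of $K^3$. After reflecting, these two maps are still invertible. Thus, all spaces on the segment, apart from $L$, are identified with $K^3$.
\item If the pendant vertices do not lie over $v$, they are unchanged. They carry either the inclusions of the three coordinate lines or the three coordinate forms. If they lie over $v$, they now carry the inclusions of the three coordinate planes.
\end{itemize}
In each case, an endomorphism of $Y|_{\Delta_k}$ is determined by an endomorphism of $K^3$. The pendant vertices force the latter to be diagonal, and it preserves $L$. By Lemma \ref{lem:config}, it is a scalar. So $Y|_{\Delta_1}$ and $Y|_{\Delta_2}$ are bricks, and Lemma \ref{lem:separation} yields
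\[
c(Y)\geq c(Y|_\Delta)\geq1 .
\]
The representation $FY\cong\sigma_vFX$ is indecomposable, hence so is $Y$. By Lemma \ref{lem:lift}, $\sigma_vFX$ is not a tree module.
\end{proof}

\subsection{The Auslander--Reiten translation for Kronecker quivers}

\begin{theorem}\label{thm:kronecker}
Let $\Q$ be the Kronecker quiver with $m\geq3$ arrows. There is an indecomposable tree module $M$ such that $\tau M$ is indecomposable and is not a tree module.
\end{theorem}

\begin{proof}
The covering $\hQ$ is the $m$-regular tree, and each of its vertices is a source or a sink. Fix a source $v$ and three adjacent sinks $u_0,u_1,u_2$. For each $k$, choose two further sources adjacent to $u_k$, and let $J$ be the set of these six sources. Partition $J$ into three classes by putting the two neighbours of $u_k$ into $J_i$ and $J_{i'}$, where $\{i,i',k\}=\{0,1,2\}$.

With the notation of \ref{ssect:config}, we define a representation $Z$ of $\hQ$.
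\begin{itemize}
\item Set $Z_v=Z_{u_k}=W$, with identity maps.
\item For $j\in J$ adjacent to $u_k$, set $Z_j=K$, with the map $1\mapsto x_j$ to $Z_{u_k}$.
\item Any other sink which is adjacent to one of the seven chosen sources is adjacent to exactly one of them. It receives the space of this source, with the identity map.
\end{itemize}
All remaining spaces are zero.

Use the basis of Lemma \ref{lem:config} in every copy of $W$. The arrows of the coefficient quiver which come from identity maps form a forest. Contracting them gives the tree of Lemma \ref{lem:config}, so the coefficient quiver of $Z$ is a tree. An endomorphism of $Z$ is determined by its scalars at the vertices $j\in J$, and these form a diagonal matrix which preserves $L$. Thus $Z$ is a brick, and $M=FZ$ is an indecomposable tree module.

We reflect $Z$ at all sinks. At $u_k$, with neighbours $j,j'\in J$, we obtain the kernel of $W\oplus K\oplus K\to W$. It is isomorphic to $K^2$, maps to $Z_j$ and $Z_{j'}$ by the coordinate forms, and maps to $W$ by $-(x_j,x_{j'})$. At all other former sinks we obtain zero.

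Next, we reflect at all former sources and call the result $Y$. We have $Y_v=\ker(K^J\to W)=L$, and the arrow from $v$ to $u_k$ acts by $(\lambda_i,\lambda_{i'})$. The spaces $Y_j$ and $Y_{j'}$ are the two coordinate lines of $Y_{u_k}=K^2$. Lemma \ref{lem:three} applies to the restriction of $Y$ to $\{v,u_0,u_1,u_2\}\cup J$ and gives $c(Y)\geq1$.

By \eqref{eq:commute}, we have $\Phi M\cong FY$. This representation is non-zero, hence indecomposable by Theorem \ref{thm:BGP}. It is not a tree module by Lemma \ref{lem:lift}, and the same holds for $\tau M$.
\end{proof}

Theorems \ref{thm:cycles}, \ref{thm:trees} and \ref{thm:kronecker} prove the main theorem over algebraically closed fields.

\section{Generalization to an arbitrary field}\label{sect:field}

Let $K$ be any field and let $\overline K$ be its algebraic closure. All our examples and their tree bases are defined over $K$. Reflections and push-down commute with extension of scalars. A representation $X$ is indecomposable if $X\otimes_K\overline K$ is, and
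\[
c(X)\geq c(X\otimes_K\overline K).
\]
Therefore, all negative statements and all lower bounds remain valid over $K$.

The positive statement in type $\widetilde A$ only uses the first assertion of Lemma \ref{lem:lift}, the indecomposability of reflections and the classification of representations of type $A$. These hold over every field. The main theorem follows.

\section{Applications to sparse bases and to the number of tree modules}\label{sect:appl}

In this section, $K$ is arbitrary. We first show that the reflection of a tree module can be arbitrarily far from a tree module, even if the quiver is fixed.

\begin{proposition}\label{prop:unbounded}
For every $s\geq2$, the quiver
\[
1\rightrightarrows2\leftarrow3\rightarrow v\leftarrow3'\rightarrow2'\leftleftarrows1'
\]
has a brick $X$ with $c(X)=0$ and $c(\sigma_vX)\geq s-1$.
\end{proposition}

\begin{proof}
Consider the preprojective Kronecker module with bases $f_1,\dots,f_s$ and $g_0,\dots,g_s$, on which the two arrows act by $f_l\mapsto g_{l-1}$ and $f_l\mapsto g_l$. It is a brick and a tree module. For $0\leq i\leq s$, extend it to a representation $N_i$ by the space $K$ at the vertex $3$ and the map $1\mapsto g_i$. This is again a tree module.

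A homomorphism $N_i\to N_{i'}$ is a pair of scalars $t,t'$ with $tg_i=t'g_{i'}$. Hence the $N_i$ are pairwise orthogonal bricks. Let $N_i'$ be the copy of $N_i$ on the primed vertices, and put $N_i$ and $N_i'$ into the $i$-th class. The claim follows from Proposition \ref{prop:gluing} with $d=2$.
\end{proof}

Now let $\mathcal S_m$ be the $m$-subspace quiver, with sink $v$ and set of sources $J=\{1,\dots,m\}$. The simple representations at the sources form an admissible family. Thus, every partition of $J$ into $s+1$ non-empty classes gives an indecomposable tree module $X$ of dimension vector $(m-s;1,\dots,1)$.

\begin{proposition}
Let $m=d(s+1)$ and let all classes have size $d$. Then $\sigma_vX$ has dimension $ds+d+s$, and the least number of non-zero entries of its matrices is exactly $2ds$.
\end{proposition}

\begin{proof}
Divide $\mathcal S_m$ into $d$ stars, each of which contains one source from each class. By Proposition \ref{prop:gluing}, at least
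\[
(ds+d+s-1)+(d-1)(s-1)=2ds
\]
entries are needed. The basis of $L$ dual to $\lambda_1,\dots,\lambda_s$ attains this number.
\end{proof}

For large $d$ and $s$, these representations need almost twice as many entries as a tree module of the same dimension.

We finally turn to the number $t(\alpha)$ of isomorphism classes of indecomposable tree modules of dimension vector $\alpha$. The Kac polynomial, with which it is compared in \cite{Ki}, is constant on Weyl group orbits of positive roots \cite{Ka}. The number $t(\alpha)$ is not.

\begin{theorem}\label{thm:count}
Let $m\geq6$, and consider the roots $\alpha=(m-2;1,\dots,1)$ and $\beta=(2;1,\dots,1)$ of $\mathcal S_m$. Then $\beta$ is the Coxeter transform of $\alpha$, and
\[
t(\beta)<t(\alpha),\qquad t(\beta)\leq m\,2^{m-2},\qquad t(\alpha)\geq\tfrac12\big(3^{m-1}-2^m+1\big).
\]
In particular, among the indecomposable tree modules of dimension vector $\alpha$, the proportion of those whose Auslander--Reiten translate is a tree module tends to zero exponentially with $m$.
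\end{theorem}

\begin{proof}
An indecomposable representation of dimension vector $\beta$ is a configuration of $m$ lines in $K^2$, of which at least three are distinct. A tree basis has $m+1$ non-zero entries. So exactly one of the $m$ lines is spanned by a vector with two non-zero coordinates, and all others are coordinate lines. Conversely, such a configuration is a tree module. Since $\GL_2(K)$ acts transitively on triples of distinct lines, $t(\beta)$ is the number of unordered partitions of $J$ into three non-empty classes, at least one of which is a singleton. Choosing the singleton first gives $t(\beta)\leq m\,2^{m-2}$.

On the other hand, every partition of $J$ into three non-empty classes gives an indecomposable tree module $X$ of dimension vector $\alpha$. The representation $\Phi X$ is the configuration of the lines $\ker\lambda_{i(j)}$ in the plane $L$. It has dimension vector $\beta$ and determines the unordered partition. Hence $t(\alpha)$ is at least the number $\frac12(3^{m-1}-2^m+1)$ of these partitions. For $m\geq6$, some of them have no singleton, so that $t(\beta)<t(\alpha)$.

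The last statement follows, since $\tau$ is injective on the isomorphism classes of non-projective indecomposable representations.
\end{proof}

\end{document}
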